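\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\title[Elliptic curves and singular instanton homology]{Elliptic curves and the ring structure of singular instanton homology}
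\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the relations in the singular instanton Floer homology of $(S^1\times\Sigma,S^1\times\{p_1,\dots,p_n\})$ with local coefficients, for every genus and every odd $n$. The relations are residues on a family of elliptic curves. As an application, we decompose the ring into explicit local algebras at every value of the local coefficient variable. This gives all eigenvalues of the $\mu$ maps with their multiplicities. For $n=0$, the same method identifies the local factors on which $\mu(\Sigma)$ is invertible with Seiberg--Witten Floer rings.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $n=2m+1\ge1$ and distinct points $p_1,\dots,p_n$ on a closed oriented surface $\Sigma$ of genus $g\ge0$. Our subject is the singular instanton Floer homology
\begin{equation}\label{eq_V}
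\bV_{g,n}=\II(S^1\times\Sigma,\,S^1\times\{p_1,\dots,p_n\},\,\emptyset;\,\Gamma),
\end{equation}
where $\Gamma$ is the Kronheimer--Mrowka local system with fiber $\bC[u,u^{-1}]$. The pair-of-pants cobordism makes $\bV_{g,n}$ a ring, and setting $u=1$ recovers the homology with $\bC$--coefficients. We write down the relations of this ring in closed form and determine its decomposition into local rings.

Rings of this kind deform the cohomology rings of moduli spaces of bundles on $\Sigma$, whose study goes back to Atiyah and Bott \cite{AB}. Mu\~noz \cite{Mu} found a presentation when there are no marked points. In genus zero, Street \cite{St} treated $\bC$--coefficients, and Kronheimer and Mrowka \cite{KM} treated local coefficients. For general $(g,n)$ and $u=1$, Xie and Zhang \cite{XZ19} found the eigenvalues of $\mu(\Sigma)$ on the summand where $\mu(\pt)-2$ is nilpotent, and showed that the extreme ones are simple when $n\ge3$. The work closest to ours is their later paper \cite{XZ23}. Its main theorem characterizes the relations at $u=1$ by nine conditions and leads to an algorithm that runs by induction on $n$. Explicit relations, and the ring with local coefficients, are obtained there for $n=1$. For $g\ge1$ and $n\ge3$, as far as we know, no explicit presentation was available and the ring \eqref{eq_V} had not been determined.

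Our first result, Theorem \ref{thm_main}, presents \eqref{eq_V} for all $(g,n)$. The relations are coefficients of explicit power series, which are expansions at infinity of functions on the genus one curve
\begin{equation}\label{eq_curve}
C_\beta:\qquad x^2+\beta=z+z^{-1},\qquad\text{where }\beta=\mu(\pt).
\end{equation}
They also satisfy a recursion in the genus for each fixed $n$.

Our second result, Theorem \ref{thm_local}, finds every local factor of the ring for every $u\in\bC^*$. The factors with $\beta\ne\pm2$ correspond to torsion points of $C_\beta$. The other factors have a presentation in terms of the Tate parameter of $C_\beta$. At $u=1$ we obtain the whole spectrum with multiplicities, and the minimal polynomial $(\beta-2)^{g+m}(\beta+2)^g$ of $\mu(\pt)$ (Corollary \ref{cor_u=1}). The method also applies to Mu\~noz's ring. Theorem \ref{thm_SW} shows that its local factors with non-zero eigenvalue of $\mu(\Sigma)$ are isomorphic, as rings, to the Seiberg--Witten Floer rings computed by Mu\~noz and Wang \cite{MW}. For these factors, this is a ring-theoretic form of the comparison proposed in \cite[Conjecture 24]{Mu} and pursued in \cite{MW}.

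All the gauge theory that we need is quoted in Theorem \ref{thm_XZ}, which is due to Xie and Zhang. It supplies the two highest-order terms of the relations. We add a residue formula with these two terms, and a rigidity argument showing that no other lower-order terms are possible. The idea of using syzygies to recover the relations from their sub-leading terms comes from the genus zero work \cite{KM}. The curve \eqref{eq_curve} is the Seiberg--Witten curve \cite{SW}, whose role in Donaldson theory is familiar from the blowup formula \cite{FS} and the $u$--plane integral \cite{MoW}. Those works guided ours but are not used in the proofs. The functions we construct are of Baker--Akhiezer type (compare \cite{Kri}).

Section \ref{sec_prelim} collects the known results. Section \ref{sec_gen} states the presentation and derives the identities among the relations, and Section \ref{sec_rigid} proves the presentation. Section \ref{sec_local} computes the local factors. Section \ref{sec_SW} compares them with Seiberg--Witten Floer homology.

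\section{Preliminaries}\label{sec_prelim}

We follow the conventions of \cite{XZ23}, except that all degrees are halved.

\subsection{The generators}
Put $\cR=\bC[u,u^{-1}]$. The ring $\bV_{g,n}$ contains the classes $\alpha=\mu(\Sigma)$ and $\beta=\mu(\pt)$, classes $\psi_1,\dots,\psi_{2g}$ attached to a symplectic basis of $H_1(\Sigma)$, and a class $\delta_i$ for each marked point. It also contains an element $\epsilon$ with $\epsilon^2=1$, and so it splits as $\bV_{g,n}^+\times\bV_{g,n}^-$. We treat $\epsilon$ as a fixed sign and study $\bV^\epsilon_{g,n}$. Set
$$
\omega=\alpha+\tfrac12\sum_i\delta_i,\qquad \gamma=\sum_{i=1}^g\psi_i\psi_{i+g}.
$$
The exterior algebra $\Lambda$ on the $\psi_i$ has the Lefschetz decomposition
\begin{equation}\label{eq_Lef}
\Lambda=\bigoplus_{k=0}^g\Lambda_0^k\otimes\bC[\gamma]/(\gamma^{g-k+1}),
\end{equation}
where $\Lambda_0^k$ is the primitive part of $\Lambda^k$. Define
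\begin{align*}
S&=\cR[\omega,\beta,\gamma,\delta_1,\dots,\delta_n]/(\delta_i^2+\beta-u^2-u^{-2})_{1\le i\le n},\\
\bar S&=\bC[\omega,\beta,\gamma,\delta_1,\dots,\delta_n]/(\delta_i^2+\beta)_{1\le i\le n}.
\end{align*}
Give $u,\omega,\delta_i,\beta,\gamma$ the degrees $0,1,1,2,3$. Then $S$ is filtered, and $\gr S=\cR\otimes\bar S$. Both $S$ and $\gr S$ are free over $\cR[\omega,\beta,\gamma]$ on the monomials $\delta^I=\prod_{i\in I}\delta_i$, where $I\subset\{1,\dots,n\}$.

\subsection{The leading and sub-leading terms}
For $e\in\{\pm1\}^n$, let $e^i$ be the result of changing the $i$th sign of $e$, and put
$$
|e|=\sum_ie_i,\qquad \sigma(e)=(-1)^{m+1}\prod_ie_i,\qquad \alpha_e=\omega-\tfrac12\sum_ie_i\delta_i .
$$
We call $e$ \emph{positive} or \emph{negative} according to the sign $\sigma(e)$. Both $e^i$ and $-e$ have the opposite sign to $e$. The Mumford polynomials are defined by
$$
\sum_k\xi_{k,n}(\alpha)\,t^k=(1+\beta t^2)^{(n-3)/4}\exp\int_0^t\frac{\alpha-\gamma t^2/2}{1+\beta t^2}\,dt .
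$$
For positive $e$, let $\rho_{k,e}=\xi_{k+m,n}(\alpha_e)\in\bar S$, which is homogeneous of degree $k+m$. Let $I_g\subset\bar S$ be the ideal generated by $\gamma^{g+1}$ and all $\rho_{g,e}$, $\rho_{g+1,e}$, $\rho_{g+2,e}$. Let $N_{g,n}$ be the moduli space of stable parabolic bundles denoted by $N^0_{g,n}$ in \cite{XZ23}.

\begin{Theorem}[\cite{XZ23}]\label{thm_XZ}
Fix $n$ and $\epsilon$.
\begin{enumerate}
\item There are ideals $J_g\subset S$ for $g\ge0$, with $\gamma^{g+1}\in J_g$, such that the classes above induce isomorphisms
$$\bV^\epsilon_{g,n}\cong\bigoplus_{k=0}^g\Lambda_0^k\otimes S/J_{g-k},$$
where the right side is a quotient algebra of $\Lambda\otimes_{\bC[\gamma]}S$. The $\cR$--module $\bV^\epsilon_{g,n}$ is free of rank $\dim H^*(N_{g,n};\bC)$.
\item $H^*(N_{g,n};\bC)\cong\bigoplus_{k=0}^g\Lambda_0^k\otimes\bar S/I_{g-k}$.
\item For each positive $e$, the ideal $J_g$ contains an element that differs from
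\begin{equation}\label{eq_top_two}
\xi_{g+m,n}(\alpha_e)+(-1)^{g+m}\epsilon\,u^{|e|}\,\xi_{g+m-1,n-2}(\alpha_{-e})
\end{equation}
by terms of degree at most $g+m-2$.
\item If $n=1$ and $\epsilon=1$, then $J_g=(r_g,r_{g+1},r_{g+2})$, where $r_k=0$ for $k<0$, $r_0=1$, and
\begin{multline*}
kr_k=\big(\omega+\tfrac12\delta_1+(-1)^k(2k-1)u^{-1}\big)r_{k-1}\\
+(1-k)\big(\beta+2(-1)^k\delta_1u^{-1}-2u^{-2}\big)r_{k-2}-\tfrac\gamma2r_{k-3}.
\end{multline*}
\end{enumerate}
\end{Theorem}

Parts (1) and (3) are \cite[Proposition 7.1]{XZ23}, where the subset $\eta$ is our $\{i:e_i=-1\}$ and $\hat\epsilon=(-1)^m\epsilon$. Part (2) is \cite[Theorem 3.1 and Propositions 2.7, 2.8, 2.10]{XZ23}. Part (4) is \cite[Theorem 7.4]{XZ23}. We record two consequences, whose versions at $u=1$ appear in \cite[Section 2]{XZ23}.

\begin{Lemma}\label{lem_tower}
We have $\gamma J_g\subset J_{g+1}\subset J_g$ and $\gr J_g=\cR\otimes I_g$.
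\end{Lemma}

\begin{proof}
Part (1) in genus $g+1$ shows that $f\in J_{g+1}$ if and only if $f$ vanishes in $\bV^\epsilon_{g+1,n}$. It also shows that $f\in J_g$ if and only if every $\psi_if$ vanishes there. The first assertion follows. Together with (3), it gives $\cR\otimes I_g\subset\gr J_g$. Hence lifts of a homogeneous basis of $\bar S/I_g$ span $S/J_g$. They are independent by the ranks in (1) and (2), so the inclusion is an equality.
\end{proof}

\section{Generators of the ideal $J_g$}\label{sec_gen}

Let $Q=(1+\beta t^2)^2-4t^4$. For $e\in\{\pm1\}^n$, define a series in $1+tS[[t]]$ by
\begin{multline*}
G_e(t)=\frac1{\sqrt Q}\Big(\frac{1+\beta t^2+\sqrt Q}{2}\Big)^{\sigma(e)/4}\prod_{i=1}^n(1-e_i\delta_it)^{1/2}\\
\times\exp\int_0^t\Big(\omega-\frac{\gamma t^2}2-\frac{u^2-u^{-2}}2\sum_{i=1}^n\frac{e_it}{1-e_i\delta_it}\Big)\frac{dt}{\sqrt Q}.
\end{multline*}
For $k\in\bZ$ and positive $e$, define
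\begin{equation}\label{eq_f}
f_{k,e}=\text{the coefficient of $t^{k+m}$ in }\ G_e(t)+(-1)^{k+m}\epsilon\,u^{|e|}\,t\,G_{-e}(t).
\end{equation}

\begin{Theorem}\label{thm_main}
For every $g\ge0$, every odd $n\ge1$ and either sign $\epsilon$, the ideal $J_g$ is generated by $\gamma^{g+1}$ and the elements $f_{g,e}$, $f_{g+1,e}$, $f_{g+2,e}$ with $e$ positive.
\end{Theorem}

In this section we express $f_{k,e}$ as a residue and deduce the identities needed for the proof.

\subsection{The functions $\Psi_e$}
The equation \eqref{eq_curve} defines a curve of bidegree $(2,2)$ in $\bP^1\times\bP^1$. Put $y=z-z^{-1}$, so that $y^2=(x^2+\beta)^2-4$ and $dz/z=2x\,dx/y$. There are two points with $x=\infty$, namely $\infty_+$ with $z=\infty$ and $\infty_-$ with $z=0$. The involution $T(x,z)=(-x,z^{-1})$ exchanges them and preserves $dx/y$.

The coordinate ring of the affine curve over $S$ is $\cF=S[x]\oplus S[x]y$. It lies in
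$$\hat\cF=S((x^{-1}))\oplus S((x^{-1}))y.$$
The substitutions $y=\pm x^2\sqrt{Q(1/x)}$ identify $\hat\cF$ with the ring of pairs of Laurent series at $\infty_\pm$. For $\phi\in\hat\cF$, let $\langle\phi\rangle\in S$ be the sum of the residues of $-\phi\,dx/y$ at $\infty_+$ and $\infty_-$.

Given $e$, we abbreviate
$$\sigma=\sigma(e),\qquad a_i=e_i\delta_i,\qquad \zeta_i=u^{2e_i},\qquad b_i=\zeta_i-\zeta_i^{-1}.$$
The point $(x,z)=(a_i,\zeta_i)$ lies on the curve. Consider the differential
$$
\Theta_e=\Big(-\omega+\frac{\gamma}{2x^2}+\frac{\sigma x}2+\frac12\sum_{i=1}^n\frac{y+b_i}{x-a_i}\Big)\frac{dx}y .
$$
On a smooth curve $C_\beta$, the term containing $\gamma$ has double poles without residue at $x=0$. The remaining terms have simple poles, with residue divisor
\begin{equation}\label{eq_div}
\sum_i(a_i,\zeta_i)-\tfrac{n+\sigma}2\,\infty_+-\tfrac{n-\sigma}2\,\infty_- .
\end{equation}
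Let $\Psi_e\in\hat\cF$ be the unique solution of $d\Psi_e=\Theta_e\Psi_e$ with leading terms
$$
x^{(n+\sigma)/2}\ \text{ at }\infty_+,\qquad \epsilon\,\sigma\,u^{|e|}\,x^{(n-\sigma)/2}\ \text{ at }\infty_- .
$$

\begin{Lemma}\label{lem_Psi}
For every $e$ we have $T^*\Psi_e=(-1)^m\epsilon\,u^{|e|}\Psi_{-e}$. For positive $e$,
\begin{equation}\label{eq_flip}
(z-\zeta_i)\Psi_{e^i}=(x+a_i)\Psi_e,\qquad \zeta_i(x-a_i)\Psi_{e^i}=(\zeta_i-z^{-1})\Psi_e .
\end{equation}
\end{Lemma}

\begin{proof}
We have $T^*\Theta_e=\Theta_{-e}$ and $\sigma(-1)^{(n-\sigma)/2}=(-1)^m$. So the two sides of the first identity solve the same equation and have the same leading terms.

The equations of the curve and of $S$ give
$$
x^2-a_i^2=(z-\zeta_i)(1-\zeta_i^{-1}z^{-1}),\qquad 2(z-\zeta_i^{-1})=x^2-a_i^2+y+b_i .
$$
The first formula shows that the two identities in \eqref{eq_flip} are equivalent. For the unit $\phi=(x+a_i)/(z-\zeta_i)$ of $\hat\cF$ we obtain
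\begin{align*}
\frac{d\phi}{\phi}&=\frac{dx}{x+a_i}-\frac{2x(z-\zeta_i^{-1})}{x^2-a_i^2}\frac{dx}y\\
&=\Big(-x+\frac{y-b_i}{2(x+a_i)}-\frac{y+b_i}{2(x-a_i)}\Big)\frac{dx}y=\Theta_{e^i}-\Theta_e .
\end{align*}
The leading terms of $\phi$ are $x^{-1}$ at $\infty_+$ and $-x/\zeta_i$ at $\infty_-$. These are the leading terms of $\Psi_{e^i}/\Psi_e$, so $\Psi_{e^i}=\phi\Psi_e$.
\end{proof}

\subsection{Identities among the relations}
Extend the definition of $f_{k,e}$ to negative $e$ by
\begin{equation}\label{eq_sym}
f_{k,e}=(-1)^{k+m}\epsilon\,u^{|e|}f_{k,-e}.
\end{equation}

\begin{Proposition}\label{prop_identities}
Let $k\in\bZ$.
\begin{enumerate}
\item For every $e$, we have $f_{k,e}=\langle x^k\Psi_e\rangle$.
\item For positive $e$, the element $f_{k,e}$ differs from \eqref{eq_top_two}, taken with $g=k$, by terms of degree at most $k+m-2$.
\item For negative $e$, the following element does not depend on $i$:
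\begin{equation}\label{eq_syz}
f_{k+1,e^i}-a_if_{k,e^i}+\zeta_i^{-1}f_{k,e}.
\end{equation}
\item For positive $e$,
\begin{multline}\label{eq_rec}
(k+m+1)f_{k+1,e}=\alpha_ef_{k,e}-\sum_{i=1}^n\zeta_if_{k,e^i}-2k\zeta_1f_{k,e^1}\\
-k(\beta-2\zeta_1)f_{k-1,e}+2k\zeta_1a_1f_{k-1,e^1}-\frac\gamma2f_{k-2,e}.
\end{multline}
\end{enumerate}
\end{Proposition}

For positive $e$ we have $f_{-m,e}=1$ and $f_{k,e}=0$ when $k<-m$. Hence \eqref{eq_sym} and \eqref{eq_rec} compute all the relations.

\begin{proof}
(1) Use the coordinate $t=1/x$ at $\infty_+$. There $-dx/y=dt/\sqrt Q$ and $z=t^{-2}(1+\beta t^2+\sqrt Q)/2$. Integrating $\Theta_e$ gives $\Psi_e=t^{-(n+\sigma)/2}\sqrt Q\,G_e$. So the contribution of $\infty_+$ to $\langle x^k\Psi_e\rangle$ is the coefficient of $t^{k-1+(n+\sigma)/2}$ in $G_e$. By Lemma \ref{lem_Psi}, the contribution of $\infty_-$ is $(-1)^{k+m}\epsilon u^{|e|}$ times the contribution of $\infty_+$ to $\langle x^k\Psi_{-e}\rangle$. This gives \eqref{eq_f} and \eqref{eq_sym}.

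(2) Give $t$ degree $-1$ and work modulo terms of degree at most $-2$. Then we may replace $\sqrt Q$ by $1+\beta t^2$, drop the term containing $u^2-u^{-2}$, and use $a_i^2=-\beta$. The last relation gives
$$(1-a_it)^{1/2}=(1+\beta t^2)^{1/4}\exp\int_0^t\frac{-a_i/2}{1+\beta t^2}\,dt.$$
So $G_e$ agrees with $\sum_j\xi_{j,n-1+\sigma}(\alpha_e)t^j$ to this order, which proves (2).

(3) The first identity in \eqref{eq_flip}, applied to the positive vector $e^i$, reads
\begin{equation}\label{eq_z}
z\Psi_e=(x-a_i)\Psi_{e^i}+\zeta_i^{-1}\Psi_e\qquad(e\text{ negative}).
\end{equation}
Hence \eqref{eq_syz} equals $\langle x^kz\Psi_e\rangle$.

(4) We have $y=x^2+\beta-2z^{-1}$ and $y+b_i=x^2-a_i^2+2(\zeta_i-z^{-1})$. For positive $e$, the second identity in \eqref{eq_flip} therefore gives
\begin{align}
y\Psi_e&=(x^2+\beta-2\zeta_1)\Psi_e+2\zeta_1(x-a_1)\Psi_{e^1},\label{eq_y}\\
\frac{y+b_i}{2(x-a_i)}\Psi_e&=\frac{x+a_i}2\Psi_e+\zeta_i\Psi_{e^i}.\nonumber
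\end{align}
Substitute these into $d(x^k\Psi_e)=kx^{k-1}\Psi_e\,dx+x^k\Theta_e\Psi_e$. This differential has no residues, and the resulting equation is \eqref{eq_rec}.
\end{proof}

\section{Rigidity of the relations}\label{sec_rigid}

This section proves Theorem \ref{thm_main}. For $n\ge3$ we show that the highest-order discrepancy between $f_{k,e}$ and a true relation satisfies homogeneous versions of \eqref{eq_syz} and \eqref{eq_rec}, and that these force it to vanish.

\subsection{Two lemmas modulo $\gamma$}
Assume $m\ge1$. Let $\bar R=\bar S/(\gamma)$. For $k\ge0$, let $X_k\subset\bar R$ be the $\bC$--span of the $\rho_{k,e}$. For $I\subset\{1,\dots,n\}$ put
$$
\hat\rho_{k,I}=2^{1-n}\sum_{e\text{ positive}}\Big(\prod_{i\in I}e_i\Big)\rho_{k,e}\in\bar R.
$$
Since $\rho_{k,e}$ is a fixed polynomial in $\omega$, $\beta$ and the $e_i\delta_i$, the element $\hat\rho_{k,I}=\pm\hat\rho_{k,I^c}$ lies in $\bar R^I=\bC[\omega,\beta]\delta^I\oplus\bC[\omega,\beta]\delta^{I^c}$. Modulo $\beta$ we have $\rho_{k,e}\equiv\alpha_e^{k+m}/(k+m)!$. Expanding this power shows that, for $|I|\le m$,
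\begin{equation}\label{eq_coef}
\text{the coefficient of $\delta^I$ in $\hat\rho_{k,I}$ is a non-zero multiple of $\omega^{k+m-|I|}$ modulo $\beta$.}
\end{equation}
We have $\bar R=\bigoplus_{|I|\le m}\bar R^I$. So the $\hat\rho_{k,I}$ with $|I|\le m$ form a basis of $X_k$, and the $2^{n-1}$ elements $\rho_{k,e}$ are linearly independent modulo $\gamma$. This decomposition is taken from \cite[Section 3]{XZ23}.

\begin{Lemma}\label{lem_A}
If $k\ge0$, $c\in X_k$, and $\delta_ic\in X_{k+1}$ for all $i$, then $c=0$.
\end{Lemma}

\begin{proof}
We first claim that $\delta_j\hat\rho_{k,L}\notin X_{k+1}$ when $j\in L$ and $|L|\le m+1$. Otherwise $\delta_j\hat\rho_{k,L}=\lambda\hat\rho_{k+1,L\setminus\{j\}}$ for some $\lambda\in\bC$. The coefficient of $\delta^{L\setminus\{j\}}$ on the left is divisible by $\beta$, so $\lambda=0$ by \eqref{eq_coef}. But $\hat\rho_{k,L}\neq0$, and $\delta_j$ is not a zero divisor because its square is $-\beta$. This proves the claim.

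Multiplication by $\delta_i$ permutes the summands $\bar R^I$. It is therefore enough to exclude $c=\hat\rho_{k,I}$ with $|I|\le m$. The claim does this when $I\ne\emptyset$. For $I=\emptyset$, the top-degree part of \eqref{eq_syz} gives
$$\rho_{k+1,e^1}-\rho_{k+1,e^2}=e_1\delta_1\rho_{k,e^1}-e_2\delta_2\rho_{k,e^2}\qquad(e\text{ negative}).$$
Multiplying by $e_1$ and averaging over $e$, we obtain
$$-2\hat\rho_{k+1,\{1\}}=\delta_1\hat\rho_{k,\emptyset}+\delta_2\hat\rho_{k,\{1,2\}}.$$
The claim for $L=\{1,2\}$ now shows that $\delta_1\hat\rho_{k,\emptyset}\notin X_{k+1}$.
\end{proof}

Let $B=\bar R/(\beta)=\bC[\omega,\delta_1,\dots,\delta_n]/(\delta_1^2,\dots,\delta_n^2)$.

\begin{Lemma}\label{lem_B}
Let $s\ge m$. Let $c_e\in B$, for $e$ positive, be homogeneous elements of a common degree at most $m-1$. Suppose that $(\alpha_e-se_i\delta_i)c_{e^i}$ is independent of $i$ for every negative $e$. Then all $c_e$ vanish.
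\end{Lemma}

\begin{proof}
Since $\alpha_{e^i}=\alpha_e+e_i\delta_i$, we have $(\alpha_e-se_i\delta_i)\alpha_{e^i}^s=\alpha_e^{s+1}$ in $B$. Any two positive vectors are joined by a sequence of double sign changes. So the element $\phi=c_e\alpha_e^{-s}$ of $B[\omega^{-1}]$ does not depend on the positive vector $e$.

Suppose $\phi\ne0$, and choose $I$ of minimal size such that $\delta^I$ occurs in $\phi$. Then $\delta^I$ occurs in $c_e$, so $|I|\le m-1$. Choose $L\subset I^c$ with $|L|=m+1$, and choose $j\in L$. By \eqref{eq_coef}, the image of $\delta_j\hat\rho_{s-m,L\setminus\{j\}}$ in $B$ is a non-zero multiple of $\omega^{s-m}\delta^L$. Hence $\phi\,\omega^{s-m}\delta^L$ is a linear combination of the $\delta_jc_e$, and so it is an element of $B$ of degree at most $m$. But $\delta^{I\cup L}$ occurs in it, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
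It suffices to show that $f_{k,e}\in J_k$ for all $k\ge0$ and all positive $e$. The listed elements then lie in $J_g$, and their leading terms generate $\gr J_g$ by Lemma \ref{lem_tower}.

Suppose first that $n=1$. The only positive vector is $e=-1$. When $\epsilon=1$, equations \eqref{eq_sym} and \eqref{eq_rec} reduce to the recursion in Theorem \ref{thm_XZ}(4), so $f_{k,e}=r_k$. Now consider the substitution that negates $\omega$, $\gamma$ and $\delta_1$. It exchanges the ideals for $\epsilon=\pm1$ because the homology is $\bZ/4$--graded (see \cite[Proposition 2.5]{XZ23}). It sends $G_e(t)$ to $G_e(-t)$, and so it exchanges the elements $f_{k,e}$ for $\epsilon=\pm1$ up to sign. This settles $n=1$. From now on $m\ge1$.

\medskip
\textbf{Step 1: the discrepancy.}
By Theorem \ref{thm_XZ}(3) and Proposition \ref{prop_identities}(2), for $k\ge0$ and positive $e$ there is $D_{k,e}\in S$ of degree at most $k+m-2$ such that $f_{k,e}+D_{k,e}\in J_k$. Since $\gamma^{k+1}\in J_k$, we may assume that no monomial of $D_{k,e}$ is divisible by $\gamma^{k+1}$. Put $D_{k,e}=0$ for $k<0$, and extend $D$ to negative $e$ by the rule \eqref{eq_sym}.

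Suppose that some $D_{k,e}$ is non-zero. Let $h\ge2$ be the largest integer such that $\deg D_{k,e}\le k+m-h$ for all $k$ and $e$. Let $\bar D_{k,e}\in\gr S$ be the part of $D_{k,e}$ of degree $k+m-h$. Let $\gamma^p$ be the largest power of $\gamma$ dividing all the $\bar D_{k,e}$. For positive $e$, let $c_{k,e}\in\bar R$ be the coefficient of $u^l\gamma^p$ in $\bar D_{k,e}$, where $l$ is chosen so that these are not all zero. Then $c_{k,e}$ is homogeneous of degree $k+m-h-3p$, and it vanishes for $k<p$.

\medskip
\textbf{Step 2: equations for the discrepancy.}
In degrees below $k+m$, the ideal $I_k$ coincides with $(\gamma^{k+1})$. In degree $k+m$, it is spanned by multiples of $\gamma^{k+1}$ and the $\rho_{k,e}$.

Let $k\ge0$. Take the difference of the expressions \eqref{eq_syz} for two indices, and substitute $f+D$ for $f$. The result lies in $J_k$. It equals the same expression in $D$ alone, so its degree is at most $k+m+1-h<k+m$. By Lemma \ref{lem_tower}, its part of degree $k+m+1-h$ is divisible by $\gamma^{k+1}$. Taking the coefficient of $u^l\gamma^p$, we find that
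\begin{equation}\label{eq_c_syz}
c_{k+1,e^i}-e_i\delta_ic_{k,e^i}\quad\text{is independent of $i$}\qquad(k\ge p,\ e\text{ negative}).
\end{equation}

Make the same substitution in the difference of the two sides of \eqref{eq_rec}. For $k\ge1$ the result lies in $J_{k-1}$, by Lemma \ref{lem_tower} and the fact that $\gamma\in J_0$. For $k=0$ it lies in $J_0$, because the terms with index $k-1$ carry the factor $k$. Its degree is at most $k+m+1-h$, and its part of that degree is
$$
(k+m+1)\bar D_{k+1,e}-\alpha_e\bar D_{k,e}+k\beta\bar D_{k-1,e}+\tfrac\gamma2\bar D_{k-2,e}.
$$
For $k=0$ this is divisible by $\gamma$. For $k\ge1$ it is a multiple of $\gamma^k$ plus an $\cR$--linear combination of the $\rho_{k-1,e'}$. That combination vanishes if $h\ge3$, for degree reasons. It also vanishes if $p\ge1$, because the $\rho_{k-1,e'}$ are independent modulo $\gamma$. Thus the elements
$$
Y_{k,e}=(k+m+1)c_{k+1,e}-\alpha_ec_{k,e}+k\beta c_{k-1,e}
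$$
satisfy the following.
\begin{itemize}
\item[(a)] If $(h,p)\ne(2,0)$, then $Y_{k,e}=0$ for $k\ge p+1$.
\item[(b)] If $(h,p)=(2,0)$, then $Y_{0,e}=0$, and $Y_{k,e}\in X_{k-1}$ for $k\ge1$.
\end{itemize}
If $k\ge p$ and all $Y_{k,e}$ vanish, then \eqref{eq_c_syz} shows that the images of the $c_{k,e}$ in $B$ satisfy the equations of Lemma \ref{lem_B} with $s=k+m$.

\medskip
\textbf{Step 3: the case $(h,p)\ne(2,0)$.}
By (a), every $c_{k,e}$ is an $\bar R$--linear combination of $c_{p,e}$ and $c_{p+1,e}$. Divide the whole family by the largest power of $\beta$ that divides all $c_{p,e}$ and $c_{p+1,e}$. The equations still hold, and these elements no longer all vanish in $B$.

The degree of $c_{p+1,e}$ is at most $m+1-h-2p\le m-1$. Hence $c_{p+1,e}=0$ in $B$ by Lemma \ref{lem_B}. By \eqref{eq_c_syz}, the element $e_i\delta_ic_{p,e^i}\in B$ is then independent of $i$. It is therefore killed by every $\delta_j$, so it is a multiple of $\delta_1\cdots\delta_n$. Its degree is less than $n$, so it is zero. Thus each $c_{p,e}$ is killed by every $\delta_j$, and it vanishes in $B$ for the same reason. This is a contradiction.

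\medskip
\textbf{Step 4: the case $(h,p)=(2,0)$.}
Let $k$ be minimal such that some $c_{k,e}\neq0$. Suppose $k=0$. Then $(m+1)c_{1,e}=\alpha_ec_{0,e}$, and we may divide $c_{0,e}$ and $c_{1,e}$ by the largest power of $\beta$ dividing all $c_{0,e}$. The result contradicts Lemma \ref{lem_B} with $s=m$.

So $k\ge1$. Statement (b) for $Y_{k-1,e}$ shows that $k\ge2$ and $c_{k,e}\in X_{k-2}$. By \eqref{eq_c_syz} with index $k-1$, the element $c=c_{k,e}$ does not depend on $e$. For negative $e$, equation \eqref{eq_c_syz} with index $k$ gives
$$c_{k+1,e^i}-c_{k+1,e^j}=(e_i\delta_i-e_j\delta_j)c.$$
Therefore
$$
(k+m)(e_i\delta_i-e_j\delta_j)c=Y_{k,e^i}-Y_{k,e^j}\in X_{k-1}.
$$
Since $n\ge3$, the signs $e_i$ and $e_j$ can be chosen freely. Hence $\delta_ic\in X_{k-1}$ for all $i$, and $c=0$ by Lemma \ref{lem_A}. This contradiction shows that all $D_{k,e}$ vanish. \qed

\section{The local factors}\label{sec_local}

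Now give $u$ a value in $\bC^*$, and specialize $S$, $J_g$ and $\bV_{g,n}$ accordingly. Since $\bV_{g,n}$ is free over $\cR$, its specialization $\bV_{g,n}(u)$ is the Floer homology for the specialized local system. It is a product of finite-dimensional local algebras, one for each simultaneous eigenvalue of $(\epsilon,\omega,\beta,\delta_1,\dots,\delta_n)$. Each factor lies over a point of the reduced curve
$$Z=\{(\beta,\delta_1,\dots,\delta_n)\in\bC^{n+1}:\ \delta_i^2+\beta=u^2+u^{-2}\text{ for all }i\}.$$
Let $\cO_\fp$ be the analytic local ring of $Z$ at a point $\fp$, and put $P_i=(\delta_i,u^2)\in C_\beta$.

For $\beta\neq\pm2$ the curve $C_\beta$ is smooth, and we take $\infty_+$ as its origin. Then $\infty_-$ has order two, $T$ is translation by $\infty_-$, and inversion is $(x,z)\mapsto(-x,z)$. In particular $P_i=\pm P_1$.

For $\beta=2\nu^2$ with $\nu\in\{1,\sqrt{-1}\}$, the curve is parametrized by $x=w-\nu^2/w$ and $z=w^2$. It has a single node, at $w=\pm\nu$. The total space of the family is smooth, with local coordinates $x,y$ at the node. So near this fiber the family is the Tate family (see \cite[V.9]{BHPV}). This means that there is a local coordinate $q$ on the $\beta$--line, centered at $2\nu^2$, such that $C_\beta=\bC^*/q^{\bZ}$ for $q\ne0$. Moreover, the coordinate $v$ on $\bC^*$ and $v'=q/v$ are local coordinates on the total space at the node. The points $\infty_\pm$ are $v=\pm1$, the map $T$ is $v\mapsto-v$, and inversion exchanges $v$ and $v'$. We may assume that $v=(w-\nu)/(w+\nu)$ on the central fiber.

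Suppose $\fp$ lies over $\beta=2\nu^2$. Let $v_i\in\cO_\fp$ be the $v$--coordinate of $P_i$. There are two cases.
\begin{itemize}
\item If $u^2\ne\nu^2$, the $P_i$ avoid the node. Let $w_i\in\{\pm u\}$ be the parameter of $P_i$ at $\fp$, and put $K=\emptyset$. Here $\cO_\fp=\bC\{q\}$ and each $v_i$ is a unit.
\item If $u^2=\nu^2$, all $P_i$ are at the node at $\fp$. Put $w_i=\nu$ and $K=\{1,\dots,n\}$. The $P_i$ move on the fixed curve $v'=-v$ of the involution $z\mapsto z^{-1}$, and both $x$ and $v$ are coordinates on that curve. Hence
$$\cO_\fp=\bC\{q\}[v_1,\dots,v_n]/(v_1^2+q,\dots,v_n^2+q).$$
\end{itemize}
Write $\kappa=|K|$ and $a_+=\max(a,0)$.

\begin{Theorem}\label{thm_local}
Let $u\in\bC^*$ and $\fp\in Z$. The local factors of $\bV_{g,n}(u)$ over $\fp$ are as follows, up to $\Sp(2g;\bZ)$--equivariant isomorphism.
\begin{enumerate}
\item Suppose $\beta\ne\pm2$ at $\fp$. There is a factor over $\fp$ if and only if
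\begin{equation}\label{eq_Abel}
P_1+\dots+P_n=\infty_-\quad\text{in the group }C_\beta.
\end{equation}
In that case $Z$ is smooth at $\fp$ and there is exactly one factor. It is isomorphic to $\Lambda[t]/(t^\ell-\gamma)$, where $\ell$ is the multiplicity of $\fp$ as a solution of \eqref{eq_Abel}.
\item Suppose $\beta=2\nu^2$ at $\fp$. Put $\cA=\Lambda\otimes\cO_\fp$, and for $r\in\bZ$ put
$$E=-q^r\,v_1\cdots v_n\exp(-\gamma/q)\in\cA[q^{-1}].$$
The factors over $\fp$ are the non-zero algebras among
\begin{equation}\label{eq_factor}
\cA\big/\big(\cA\cap(1-E)\cA\big),\qquad r\in\bZ.
\end{equation}
These isomorphisms are $\cO_\fp$--linear. The factor with index $r$ has eigenvalues
\begin{equation}\label{eq_eigen}
\alpha=-2r\nu-\sum_iw_i,\qquad\epsilon=(-1)^{r+m+1}\nu^2u^{-n}\prod_iw_i,
\end{equation}
and its dimension is
\begin{equation}\label{eq_dim}
\sum_{j\ge0}\binom{2g+\kappa}{j}\Big(g+\frac\kappa2-\Big|r+\frac\kappa2\Big|-j\Big)_++4^g\ell .
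\end{equation}
Here $\ell=\ord_q(1+v_1\cdots v_n)$ if $r=\kappa=0$, and $\ell=0$ otherwise.
\end{enumerate}
\end{Theorem}

Equation \eqref{eq_Abel} says that $jP_1=\infty_-$ for a certain odd integer $j$ with $|j|\le n$. So the eigenvalues with $\beta\ne\pm2$ come from torsion points. When $\ell=1$, the factor in (1) is $\Lambda$, the cohomology ring of the Jacobian of $\Sigma$.

\begin{Corollary}\label{cor_u=1}
With $\bC$--coefficients, the simultaneous eigenvalues on $\bV^\epsilon_{g,n}$ are exactly the following.
\begin{enumerate}
\item $\beta=2$, all $\delta_i=0$, and $\omega=\lambda$, where $\lambda\equiv\epsilon\pmod4$ is an integer with $|\lambda|\le2g+n-2$. The multiplicity is
$$\sum_{j\ge0}\binom{2g+n}{j}\Big(\frac{2g+n-|\lambda|}2-j\Big)_+ .$$
\item $\beta=-2$, $\delta_i=2e_i$, and $\omega=-2r\sqrt{-1}$, where $|r|\le g-1$ and $e\in\{\pm1\}^n$ satisfy $\prod_ie_i=(-1)^{r+m}\epsilon$. The multiplicity is
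$$\sum_{j\ge0}\binom{2g}{j}(g-|r|-j)_+=\dim H^*(\Sym^{g-1-|r|}\Sigma).$$
\end{enumerate}
The minimal polynomial of $\beta$ is $(\beta-2)^{g+m}(\beta+2)^g$.
\end{Corollary}

\subsection{Monodromy}
Fix $\epsilon$ and a point $(\fp,\omega_0)\in Z\times\bC$. Let $\cO'$ be the tensor product of the analytic local ring of $Z\times\bC$ at this point with $\bC[\gamma]/(\gamma^{g+1})$. We will compute $\cO'/J_g\cO'$ by substitutions that do not depend on $g$. By \eqref{eq_Lef} and Theorem \ref{thm_XZ}(1), the local factor of $\bV^\epsilon_{g,n}(u)$ is then obtained by replacing $\bC[\gamma]/(\gamma^{g+1})$ with $\Lambda$.

\begin{Lemma}\label{lem_modular}
The ideal $J_g$ is generated by $\gamma^{g+1}$ and the elements $\langle\phi\,x^g\Psi_e\rangle$, for all $\phi\in\cF$ and all $e$. Modulo $J_g$, each $x^g\Psi_e$ lies in $\cF$.
\end{Lemma}

\begin{proof}
By \eqref{eq_z} and \eqref{eq_y}, the $S[x]$--span of the $\Psi_e$ is closed under multiplication by $y$. Also $f_{k,e}\in J_k\subset J_g$ for $k\ge g$. The first assertion now follows from Theorem \ref{thm_main}. For the second, write $x^g\Psi_e=\phi_0+\phi_1y$ with $\phi_0,\phi_1\in S((x^{-1}))$. The coefficients of $x^{-k-1}$ in $2\phi_1$ and $2\phi_0$ are $\langle x^{k+g}\Psi_e\rangle$ and $\langle x^{k+g}y\Psi_e\rangle$. They lie in $J_g$ for $k\ge0$.
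\end{proof}

Over $\cO'$ the series $\Psi_e$ converge. Let $c$ be a path in the smooth locus of the fiber at $\fp$ from $\infty_+$ to $\infty_\pm$, whose interior avoids the poles of all the $\Theta_e$. Continuing the germ of $\Psi_e$ at $\infty_+$ along $c$ gives a unit $\chi(c)\in\cO'$ times the germ of $\Psi_e$ at the endpoint. By \eqref{eq_flip}, the unit $\chi(c)$ does not depend on $e$. For a loop, $\chi(c)=\exp\oint_c\Theta_e$. If $c$ ends at $\infty_-$, then $\chi(c)$ changes sign with $\epsilon$, and Lemma \ref{lem_Psi} gives
\begin{equation}\label{eq_square}
\chi(c)^2=\chi(c\cdot Tc).
\end{equation}

\begin{Lemma}\label{lem_chi}
For every such path, $\chi(c)-1\in J_g\cO'$.
\end{Lemma}

\begin{proof}
Work over the finite-dimensional algebra $\cO'/J_g\cO'$. By Lemma \ref{lem_modular}, the two germs of $\Psi_e$ are the expansions of one function $x^{-g}\phi$, with $\phi$ a polynomial in $x$ and $y$. This function satisfies the differential equation of $\Psi_e$, since its expansions do. Hence it is the continuation along $c$.
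\end{proof}

\subsection{Smooth fibers}
We prove Theorem \ref{thm_local}(1). Let $c_1,c_2$ be a standard pair of loops on $C_\beta$, and let $c$ be a path from $\infty_+$ to $\infty_-$. Since $\gamma^{g+1}=0$, any continuation of $x^g\Psi_e$ is holomorphic away from $\infty_\pm$. Cut the curve open along $c_1$ and $c_2$. The residue theorem then expresses $f_{k,e}$, for $k\ge g$, as an $\cO'$--linear combination of $\chi(c_1)-1$, $\chi(c_2)-1$ and $\chi(c)-1$. By Lemma \ref{lem_chi}, these three elements generate $J_g\cO'$.

Take $e=(1,\dots,1)$, for which $(n-\sigma)/2$ is odd. By Abel's theorem and \eqref{eq_div}, there is an $\omega_0$ with $\chi(c_1)=\chi(c_2)=1$ at the closed point if and only if \eqref{eq_Abel} holds, and this $\omega_0$ is unique. By \eqref{eq_square}, we then have $\chi(c)=1$ at the closed point for exactly one sign $\epsilon$. For that sign, \eqref{eq_square} shows that the third generator is redundant. Condition \eqref{eq_Abel} fails if the $\delta_i$ vanish, since then all $P_i$ equal one point of order two different from $\infty_-$. So $Z$ is smooth at $\fp$.

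It remains to solve the two equations that set $\oint_{c_j}\Theta_e$ equal to its value at the closed point. They are affine-linear in $\omega$ and $\gamma$, and their matrix is the period matrix of $-dx/y$ and $dx/(2x^2y)$. This matrix is invertible. Otherwise $dx/(x^2y)-\lambda\,dx/y$ would be exact for some $\lambda\in\bC$, and its primitive would descend to the elliptic curve $C_\beta/T$ with a single simple pole.

The equations are therefore equivalent to $\omega=\omega_1$ and $\gamma=\gamma_1$, for some $\omega_1,\gamma_1\in\cO_\fp$. By Cramer's rule and the reciprocity law for differentials of the first and third kind, $\gamma_1$ is a unit times the Abel--Jacobi integral of \eqref{eq_div}, taken with the branch that vanishes at $\fp$. So $\gamma_1=t^\ell$ for a suitable local coordinate $t$ on $Z$. This proves (1).

\subsection{Nodal fibers}\label{subsec_nodal}
We prove Theorem \ref{thm_local}(2) in four steps.

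\medskip
\textbf{Step 1: a product formula.}
Define
\begin{align*}
\vartheta_a(v)&=(v-a)\prod_{k\ge1}(1-q^kv/a)(1-q^ka/v),\\
H(v)&=\sum_{k\ge0}\Big(\frac{q^{2k}}{v^2-q^{2k+1}}-\frac{q^{2k}}{v^{-2}-q^{2k+1}}\Big).
\end{align*}
Then $\vartheta_a(qv)=-(a/v)\vartheta_a(v)$ and $H(qv)=H(v)-1/q$. We use $\vartheta_a$ for $a=\pm1$ and $a=\pm v_i$. In each case $q/a\in\cO_\fp$.

The form $dx/y$ is a unit of $\bC\{q\}$ times $dv/v$. The forms $dH$ and $dx/(2x^2y)$ are $T$--invariant, and their only poles are double poles without residue at $v^2=q$. Hence
$$\frac{dx}{2x^2y}=\lambda\,dH+\lambda'\,\frac{dv}v$$
for functions $\lambda,\lambda'$ of $q$. Comparing Laurent coefficients on the circle $|v|=1/2$ shows that $\lambda,\lambda'\in\bC\{q\}$. We have $\lambda(0)\ne0$ because $x$ is not constant on the central fiber. Put $\theta=\lambda\gamma$. Comparing the poles of logarithmic derivatives, we obtain from \eqref{eq_div} that
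\begin{equation}\label{eq_product}
\Psi_e=A_e\,v^{\tilde r}\,\frac{\prod_i\vartheta_{e_iv_i}(v)}{\vartheta_1(v)^{(n+\sigma)/2}\,\vartheta_{-1}(v)^{(n-\sigma)/2}}\,\exp(\theta H(v))
\end{equation}
near $v=1$. Here $A_e\in\cO'$ is a unit. The exponent $\tilde r$ is affine-linear in $\omega$ and $\gamma$ over $\cO_\fp$, and the coefficient of $\omega$ is a unit.

We have $(-1)^{(n-\sigma)/2}\prod_ie_i=-1$ for every $e$. So replacing $v$ by $qv$ multiplies \eqref{eq_product} by $-q^{\tilde r}v_1\cdots v_n\exp(-\theta/q)$. The ratios of the $\Psi_e$ are rational functions by \eqref{eq_flip}, and therefore $\tilde r$ does not depend on $e$.

\medskip
\textbf{Step 2: the eigenvalues.}
Let $c$ be a path from $v=1$ to $v=-1$ near the upper unit semicircle. By \eqref{eq_square}, we have $\chi(c)^2=\exp(2\pi\sqrt{-1}\,\tilde r)$. By Lemma \ref{lem_chi}, the ideal $J_g\cO'$ is the unit ideal unless, at the closed point, $\tilde r$ is an integer $r$ and $\chi(c)=1$. In that case $\chi(c)-1$ generates the ideal $(\tilde r-r)$.

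At the closed point, with $e=(1,\dots,1)$, formula \eqref{eq_product} becomes
$$
\Psi_e=\Big(\frac{w-\nu}{w+\nu}\Big)^rw^{-(n-\sigma)/2}\prod_i(w-w_i).
$$
Near $w=\infty$ this is $x^{(n+\sigma)/2}\big(1-(2r\nu+\sum_iw_i)x^{-1}+\cdots\big)$. Since $G_e=1+\alpha t+\cdots$, we get the first formula in \eqref{eq_eigen}. Near $w=0$ its leading term is $(-1)^r\nu^2(\prod_iw_i)\,x^{(n-\sigma)/2}$, because $(n-\sigma)/2$ is odd. The condition $\chi(c)=1$ says that this coefficient equals $\epsilon(-1)^{m+1}u^n$. That is the second formula in \eqref{eq_eigen}.

We may now use the relation $\tilde r=r$ to eliminate $\omega$, and work in
$$\cO=\cO'/(\tilde r-r)=\cO_\fp[\theta]/(\theta^{g+1}).$$
Over $\cO$, the function \eqref{eq_product} is single-valued and has the prescribed germs at both $v=1$ and $v=-1$. It satisfies $\Psi_e(qv)=E\,\Psi_e(v)$, where $E=-q^rv_1\cdots v_n\exp(-\theta/q)$. Rescaling the $\psi_i$ by $\lambda^{1/2}$ turns this into the element $E$ of the theorem.

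\medskip
\textbf{Step 3: the ideal.}
For $\phi\in\cF$, the function $\phi\,x^g\Psi_e$ has poles only at $\pm q^{\bZ}$. Let $\Pi_e(\phi)\in\cO$ be the constant term of its Laurent expansion on $|q|<|v|<1$. Apply the residue theorem on the annulus $1/2\le|v|\le1/(2|q|)$. It shows that $\langle\phi\,x^g\Psi_e\rangle$ is a unit times $(E^{-1}-1)\Pi_e(\phi)$. By Lemma \ref{lem_modular},
\begin{equation}\label{eq_Jb}
J_g\cO=(E^{-1}-1)\fb,
\end{equation}
where $\fb\subset\cO$ is the ideal generated by all the $\Pi_e(\phi)$. We claim that $\fb=\cO\cap E\cO$.

Let $\cN=\cO\{v,v'\}/(vv'-q)$ be the local ring at the node. The coordinate $x$ vanishes on the fixed curve of inversion, so it is a unit of $\cN$ times $v-v'$. The function $H-(v^2-q)^{-1}$ lies in $\cN$. Each $\vartheta_a$ in \eqref{eq_product} is a unit of $\cN$, except that $\vartheta_{e_iv_i}$ is a unit times $v-e_iv_i$ when $i\in K$. Hence $x^g\Psi_e$ is a unit of $\cN$ times
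\begin{equation}\label{eq_neck}
v^r\prod_{i\in K}(v-e_iv_i)\cdot(v-v')^g\exp\frac{\theta}{v^2-q}.
\end{equation}
Since $\theta^{g+1}=0$, this is a Laurent polynomial in $v$. Indeed,
\begin{equation}\label{eq_L}
(v-v')^g\exp\frac\theta{v^2-q}=\sum_{k=0}^gL_k(\theta)\,v^{g-2k},\qquad
L_k(\theta)=\sum_{j=0}^k\binom{g-j}{k-j}\frac{\theta^j}{j!}(-q)^{k-j}.
\end{equation}
It follows that $\Pi_e$ extends to an $\cO$--linear map $\cN\to\cO$ that is continuous in the adic topologies. The polynomials in $x,y$ over $\cO$ are dense in $\cN$, and so is the $\cO$--span of the powers of $v$ and $v'$. Ideals of the Noetherian local ring $\cO$ are closed. Therefore $\fb$ is generated by the constant terms of \eqref{eq_neck} multiplied by $v^j$ or $v'^j$, for all $j\ge0$ and all $e$.

For $I\subset K$, write $v_I=\prod_{i\in I}v_i$. As $e$ varies, the products $\prod_{i\in K}(v-e_iv_i)$ have the same linear span as the monomials $v_Iv^{\kappa-|I|}$. We conclude that $\fb$ is generated by the elements
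\begin{equation}\label{eq_b}
q^{(N_{I,k})_+}\,v_IL_k(\theta),\qquad\text{where }N_{I,k}=r+\kappa-|I|+g-2k,
\end{equation}
for $I\subset K$ and $0\le k\le g$.

On the other hand, $(v^2-q)^{-1}+(v'^2-q)^{-1}=-1/q$. Exchanging $v$ and $v'$ in \eqref{eq_L} therefore gives
\begin{equation}\label{eq_Pade}
\exp(\theta/q)\,L_k(\theta)=(-1)^gq^{2k-g}L_{g-k}(-\theta).
\end{equation}
This is the classical formula for the Pad\'e approximants of the exponential. Since $v_i^2=-q$ for $i\in K$, it follows that $E^{-1}v_IL_k(\theta)$ is a unit of $\bC\{q\}$ times
$$q^{-N_{I,k}}\,v_{K\setminus I}\,L_{g-k}(-\theta).$$
We have $L_k\equiv\theta^k/k!$ modulo $q$. So the elements $v_IL_k(\theta)$ form a $\bC\{q\}$--basis of $\cO$, and so do the elements $v_{K\setminus I}L_{g-k}(-\theta)$. Consequently the elements \eqref{eq_b} form a $\bC\{q\}$--basis of the ideal $\cO\cap E\cO$. This proves the claim.

Now \eqref{eq_Jb} gives
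$$J_g\cO=(1-E)(\cO\cap E^{-1}\cO)=\cO\cap(1-E)\cO,$$
which is \eqref{eq_factor}.

\medskip
\textbf{Step 4: the dimension.}
Regard $\cO[q^{-1}]$ as a vector space over $\bC\{q\}[q^{-1}]$. By \eqref{eq_Jb} and \eqref{eq_b},
$$
\dim_\bC\cO/J_g\cO=\sum_{I,k}(N_{I,k})_++\ord_q\det(E^{-1}-1).
$$
All eigenvalues of $E$ have order $r+\kappa/2$ in $q$. If this order is negative, the last term is zero. If it is positive, the last term is $\ord_q\det E^{-1}=-\sum N_{I,k}$, and the total is $\sum(-N_{I,k})_+$. If it is zero, then $r=\kappa=0$ and the last term is $(g+1)\ell$.

Sum over the decomposition \eqref{eq_Lef}. The numbers $N_{I,k}$ then take the value $r+\kappa+g-j$ with multiplicity $\binom{2g+\kappa}j$, and $(g+1)\ell$ becomes $4^g\ell$. The symmetry $j\mapsto2g+\kappa-j$ puts all three cases in the form \eqref{eq_dim}. \qed

\subsection{Proof of Corollary \ref{cor_u=1}}
Let $u=1$. The points $P_i$ are fixed by $z\mapsto z^{-1}$, which is the map $P\mapsto\infty_--P$. So they have order four on smooth fibers. An odd multiple of $P_1$ also has order four, and \eqref{eq_Abel} never holds.

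For $\nu=1$ we have $\kappa=n$ and $w_i=1$. Equations \eqref{eq_eigen} and \eqref{eq_dim} give part (1), with $\lambda=-2r-n$. For $\nu=\sqrt{-1}$ we have $\kappa=0$, $w_i=e_i$ and $\delta_i=2e_i$. Each $v_i$ is the constant $\pm\sqrt{-1}$, so $\ell=0$. This gives part (2), where the Betti numbers of symmetric products are from \cite{Mac}.

The nilpotency order of $\beta-2\nu^2$ on a factor \eqref{eq_factor} is the least $N$ with $q^N/(1-E)\in\cA$. This condition is unchanged when $E$ is replaced by $E^{-1}$, so we may assume $r+\kappa/2\ge0$. Suppose $r+\kappa/2>0$. In the expansion $1/(1-E)=\sum_kE^k$, the pole of highest order comes only from the coefficient of $\gamma^g$ in $E$, and it has order $g-r$. For $\beta=2$ the largest value is $g+m$, attained at $\lambda=\pm1$. For $\beta=-2$ and $r\ne0$ the value is less than $g$.

Finally, let $\beta=-2$ and $r=0$. With $s=-\gamma/q$ we have
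$$\frac1{1-E}=\frac12\big(1-\tanh s\pm\sqrt{-1}\operatorname{sech}s\big).$$
Every Taylor coefficient of this function is non-zero, so $N=g$. \qed

\begin{remark}
The multiplicities in Corollary \ref{cor_u=1} add up to $(g+m)4^{g+m-1}$ in part (1) and to $g\,4^{g+m-1}$ in part (2). Their sum agrees with the value at $t=1$ of Street's formula for the Poincar\'e polynomial of $N_{g,n}$ \cite[Proposition 2.15]{XZ23}. The proof of the corollary did not use this count.
\end{remark}

\section{Comparison with Seiberg--Witten Floer homology}\label{sec_SW}

Let $\bV_{g,0}$ be Mu\~noz's ring. It is the instanton homology of $S^1\times\Sigma$ for the bundle with $w_2$ dual to $S^1$, taken modulo its involution. Write $\omega=\mu(\Sigma)$ and $\beta=\mu(\pt)$. After a rescaling of the variables and relations, the theorem of \cite{Mu} (see also \cite[Section 3]{CS}) states that $\bV_{g,0}=\bigoplus_k\Lambda_0^k\otimes\bC[\omega,\beta,\gamma]/J_{g-k}$. Here $J_g=(f_g,f_{g+1},f_{g+2})$, with $f_k=0$ for $k<0$, $f_0=1$, and
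\begin{equation}\label{eq_Munoz}
(k+1)f_{k+1}=\omega f_k-k\big(\beta-2(-1)^k\big)f_{k-1}-\frac\gamma2f_{k-2}.
\end{equation}
The variables in \cite{Mu} are $2\omega$, $-4\beta$ and $-2\gamma$, and the relations there are $2^kk!\,f_k$.

For $0<r\le g-1$, let $M_{g,r}$ be the Seiberg--Witten Floer ring of $S^1\times\Sigma$, over $\bC$, for the spin$^c$ structure whose first Chern class is dual to $2r[S^1]$. Put $d=g-1-r$. By \cite[Theorems 1.7 and 1.8]{MW}, we have $\dim M_{g,r}=\dim H^*(\Sym^d\Sigma)$ and
$$
M_{g,r}=\bigoplus_{k=0}^d\Lambda_0^k\otimes\bC[U,\theta]/(R_k,\ \theta R_{k+1},\ U^{d+1},\ \theta^{d+1}).
$$
Here $\theta\in\Lambda^2$ is the intersection form and $R_{d+1}=1$. For $k\le d$, with $a=\lfloor(d-k)/2\rfloor+1$,
$$
R_k=\sum_{i=0}^a\frac{\binom{d-k-a+1}i}{i!\binom{g-k}i}U^{a-i}(-\theta)^i-\sum_{i=0}^{a+r}\frac{\binom{a+r}i}{i!\binom{g-k}i}U^{a+r-i}\theta^i .
$$

\begin{Theorem}\label{thm_SW}
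Let $0<|r|\le g-1$. Each of the following algebras is $\Sp(2g;\bZ)$--equivariantly isomorphic to $M_{g,|r|}$.
\begin{enumerate}
\item For odd $n$, the factor with index $r$ in Theorem \ref{thm_local}(2), whenever $u^2\ne\nu^2$.
\item The local factor of $\bV_{g,0}$ with eigenvalues $\omega=-2r\nu$ and $\beta=2\nu^2$, where $\nu=1$ for odd $r$ and $\nu=\sqrt{-1}$ for even $r$.
\end{enumerate}
\end{Theorem}

By \cite{Mu}, part (2) covers every local factor of $\bV_{g,0}$ on which $\mu(\Sigma)$ is invertible.

\begin{proof}
We first show that \eqref{eq_factor} and \eqref{eq_dim} also describe the factors of $\bV_{g,0}$, with $K=\emptyset$ and $v_1\cdots v_n=1$. Let $\Psi$ be the solution of
$$\frac{d\Psi}{\Psi}=\Big(-\omega+\frac\gamma{2x^2}+x\Big)\frac{dx}y$$
with leading terms $x$ at $\infty_+$ and $x^{-1}$ at $\infty_-$. Comparing logarithmic derivatives and leading terms gives $T^*\Psi=-z^{-1}\Psi$. Hence $\langle x^kz^{-1}\Psi\rangle=(-1)^{k+1}\langle x^k\Psi\rangle$. Since $y=x^2+\beta-2z^{-1}$, the vanishing of the residues of $d(x^k\Psi)$ is exactly the recursion \eqref{eq_Munoz} for $\langle x^k\Psi\rangle$. The initial values agree, so $f_k=\langle x^k\Psi\rangle$.

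The same identities show that $\langle x^ky\Psi\rangle\in(f_k,f_{k+2})$. So Lemmas \ref{lem_modular} and \ref{lem_chi} and equation \eqref{eq_square} hold for $\Psi$. The product formula \eqref{eq_product} becomes
$$\Psi=A\,v^{\tilde r}\,\vartheta_{-1}\,\vartheta_1^{-1}\exp(\theta H),$$
with multiplier $-q^{\tilde r}\exp(-\theta/q)$. At the closed point $\Psi=wv^r$. As in Step 2 of Section \ref{subsec_nodal}, this gives $\omega=-2r\nu$ and $(-1)^{r+1}\nu^2=1$. Steps 3 and 4 apply without change.

In both (1) and (2), the element $E$ is therefore a unit of $\bC\{q\}$ times $q^r\exp(-\gamma/q)$. Replacing $E$ by $E^{-1}$ does not change \eqref{eq_factor}, so we may assume that $r>0$. Absorb an $r$th root of the unit into a new coordinate $U$, and rescale the $\psi_i$ by a unit. The algebra becomes
$$
M=\Lambda\{U\}\big/\big(\Lambda\{U\}\cap(1-E)\Lambda\{U\}\big),\qquad E=U^r\exp(\theta/U).
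$$
By \eqref{eq_dim}, its dimension is $\dim H^*(\Sym^d\Sigma)$. It remains to check that the relations of $M_{g,r}$ hold in $M$.

Consider the summand of $\Lambda_0^k$, on which $\theta^{G+1}=0$ with $G=g-k$. Let $L_j$ be the polynomials \eqref{eq_L} with $G$ in place of $g$ and with $q=-U$. For $k\le d$, the identity $\binom{G-i}{j-i}\binom Gi=\binom Gj\binom ji$ and formula \eqref{eq_Pade} give
\begin{align*}
\binom G{a+r}R_k&=U^{2a+r-G}L_{G-a-r}(-\theta)-L_{a+r}(\theta)\\
&=(1-E)\,U^{2a+r-G}L_{G-a-r}(-\theta).
\end{align*}
Since $2a+r\ge G$, the relation $R_k$ holds in $M$. For $k>d$ we have $G\le r$. Then $E$ lies in the maximal ideal of $\bC\{U\}[\theta]/(\theta^{G+1})$, and the summand vanishes in $M$.

In either case $R_{k+1}$ is a multiple of $1-E$ modulo $\theta^G$, so $\theta R_{k+1}$ is a multiple of $1-E$ modulo $\theta^{G+1}$. Finally, $U^{d+1}E^j$ and $\theta^{d+1}E^j$ have no pole at $U=0$ for any $j\ge0$. Hence $U^{d+1}$ and $\theta^{d+1}$ vanish in $M$. Thus $M_{g,r}$ surjects onto $M$, and the two algebras have the same dimension.
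\end{proof}

\end{document}
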